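# Massive non-commutative particle with Kepler-type symmetry, and a Bertrand theorem for arbitrary dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle whose coordinates fail to commute because of a monopole of strength $\theta$ in momentum space has a conserved Runge–Lenz vector when it is given an ordinary mass term and the momentum-independent potential $\theta^2/2r^2+\alpha/r$. The vector is transcendental. It comes from a canonical map that moves the monopole to position space without changing $|\vec x|$ or $|\vec p|$. We then find, for $\theta\ne0$, all analytic Hamiltonians $T(|\vec p|)+V(|\vec x|)$ with an open set of periodic orbits. There are exactly four families, one of which is the model without mass term of Zhang, Horváthy and Ngome. In quantum mechanics the map becomes a Hankel transform and yields the exact spectra.

---

Near a band degeneracy, and for circularly polarized light, the Berry curvature is that of a monopole in momentum space. The semiclassical brackets are then [1,2]

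$$\{x_i,x_j\}=\theta\,\epsilon_{ijk}\frac{p_k}{p^3},\qquad \{x_i,p_j\}=\delta_{ij},\qquad \{p_i,p_j\}=0 . \tag{1}$$

We write $p=|\vec p|$ and $r=|\vec x|$. Zhang, Horváthy and Ngome [3] found a Runge–Lenz vector on this phase space for

$$H_K^*=\frac{r^2}{2}+\frac{\theta^2}{2p^2}+\frac{\alpha}{p}. \tag{2}$$

This is the McIntosh–Cisneros–Zwanziger (MICZ) system [4] with position and momentum interchanged, so the symmetry is obtained at the cost of the mass term. Davtyan, Gevorkian and Nersessian [5] later used the same interchange to design a wavelength-dependent refractive index with closed polarized rays.

In this Letter we show that the mass term can be kept and that no momentum-dependent interaction is needed: the Hamiltonian

$$H_K=\frac{p^2}{2}+\frac{\theta^2}{2r^2}+\frac{\alpha}{r} \tag{3}$$

has Kepler-type symmetry with the brackets (1). Introducing also

$$H_O=\frac{p^2}{2}+\frac{\theta^2}{2r^2}+\frac{\omega^2r^2}{2},\qquad H_O^*=\frac{r^2}{2}+\frac{\theta^2}{2p^2}+\frac{\omega^2p^2}{2}, \tag{4}$$

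we prove that this list is complete.

**Theorem.** *Let $\theta\neq0$, and let $T$ and $V$ be non-constant real-analytic functions on $(0,\infty)$. The periodic orbits of $H=T(p)+V(r)$ fill a non-empty open set if and only if, up to a multiplicative and an additive constant, $H$ is $H_K$ or $H_K^*$ with $\alpha<0$, or $H_O$ or $H_O^*$ with $\omega>0$.*

Bertrand's theorem [6] and its curved-space versions [7] assume a kinetic energy quadratic in the momenta. Fonda and Sfecci [8] recently treated power-law kinetic energies with commuting coordinates. Here both $T$ and $V$ are unknown, and no monotonicity or asymptotic behaviour is imposed on either.

We begin with the equations of motion. Put $u=p^2$, $v=r^2$, $w=\vec x\cdot\vec p$ and $\vec L=\vec x\times\vec p$. Any Hamiltonian $F(u,v)$ conserves [2,3]

$$\vec J=\vec L-\theta\hat p,\qquad J^2=L^2+\theta^2,\qquad L^2=uv-w^2 .$$

From $\dot{\vec x}=2F_u\vec p+2\theta F_v\vec L/p^3$ and $\dot{\vec p}=-2F_v\vec x$ we obtain

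$$\dot u=-4wF_v,\qquad \dot v=4wF_u,\qquad \dot w=2uF_u-2vF_v,\qquad \frac{d\hat p}{dt}=\frac{2F_v}{u}\,\vec J\times\hat p . \tag{5}$$

The position is recovered as

$$\vec x=(w\hat p+\hat p\times\vec J)/p. \tag{6}$$

The first three equations in (5) do not contain $\theta$. They express, in dual form, the o(2,1) symmetry of the monopole found by Jackiw [9].

We work on the invariant dense set $L>0$, and denote by $\varphi\in(0,\pi)$ the angle between $\vec x$ and $\vec p$, so that $\cot\varphi=w/L$. The flow of $F=(u+v)/2$ is complete on this set, and

$$u(t)=u\cos^2t-2w\sin t\cos t+v\sin^2t .$$

At $t=-\pi/2$ it sends $(u,v,w)$ to $(v,u,-w)$. Since

$$\int_{-\pi/2}^0\frac{dt}{u(t)}=\int_0^\infty\frac{dy}{u+2wy+vy^2}=\frac{\varphi}{L},$$

it turns $\hat p$ about $\vec J$ into

$$\vec n=-\frac{\theta\vec J}{J^2}+\Big(\hat p+\frac{\theta\vec J}{J^2}\Big)\cos\frac{J\varphi}{L}-\frac{\vec J\times\hat p}{J}\,\sin\frac{J\varphi}{L}. \tag{7}$$

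Now define

$$\vec Q=\vec p(-\pi/2)=r\vec n,\qquad \vec P=-\vec x(-\pi/2)=\frac{w\vec n+\vec J\times\vec n}{r}. \tag{8}$$

A Hamiltonian flow preserves (1), and therefore

$$\{Q_i,Q_j\}=0,\qquad\{Q_i,P_j\}=\delta_{ij},\qquad\{P_i,P_j\}=\theta\,\epsilon_{ijk}\frac{Q_k}{Q^3}.$$

These are the brackets of a charge in the field of a Dirac monopole. Moreover $Q=r$, $P=p$ and $\vec J=\vec Q\times\vec P-\theta\vec n$. Thus *the map (8) moves the monopole from momentum space to position space and leaves every Hamiltonian $F(p^2,r^2)$ unchanged*. For $\theta=0$ it is the identity. In the new variables $\dot{\vec Q}=2F_u\vec P$, that is,

$$\dot{\vec n}=\frac{2F_u}{v}\,\vec J\times\vec n. \tag{9}$$

In particular (3) becomes the MICZ Hamiltonian, and *has the conserved Runge–Lenz vector*

$$\vec K=\vec P\times\vec J+\alpha\vec n=\frac wr\,\vec n\times\vec J+\Big(\frac{J^2}{r}+\alpha\Big)\vec n+\frac{\theta}{r}\,\vec J. \tag{10}$$

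One can also verify $\dot{\vec K}=0$ directly, from $\dot r=w/r$, $\ddot r=J^2/r^3+\alpha/r^2$ and $\dot{\vec n}=\vec J\times\vec n/r^2$. The MICZ relations [4] carry over:

$$\{K_i,K_j\}=-2H_K\epsilon_{ijk}J_k,\qquad \vec K\cdot\vec J=-\alpha\theta,\qquad K^2=\alpha^2+2H_KL^2 .$$

The symmetry algebra is therefore o(4) at negative energy and o(3,1) at positive energy.

The trajectories follow from these formulae. Let $\psi$ and $\chi$ be the azimuths of $\vec n$ and $\hat p$ about $\vec J$. Then $(r,\psi)$ obey the planar Kepler equations with angular momentum $J$. For $\alpha<0$,

$$r=\frac{J^2/|\alpha|}{1+e\cos\psi},\qquad w=\frac{Je\sin\psi}{1+e\cos\psi},\qquad \chi=\psi+\frac JL\,\varphi, \tag{11}$$

where $e^2=1+2H_KJ^2/\alpha^2$. Together with $p=\sqrt{w^2+L^2}/r$, $\hat p\cdot\vec J=-\theta$ and (6), this gives $\vec x(\psi)$. Since $\varphi$ is periodic in $\psi$, *every orbit with $L>0$ and negative energy is closed*.

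The same reasoning reduces $H_O$ to the planar oscillator, whose orbits are closed. The quarter-period flow carries $H_K,H_O$ into $H_K^*,H_O^*$. This proves the "if" part of the theorem.

The orbits of (2) are ellipses or arcs of ellipses [3], but those of (3) are in general transcendental. For $0<e<1$, both $\exp(i\psi)$ and $\exp(i\varphi)$ are non-constant algebraic functions of $r$. On an algebraic phase-space orbit $\exp(i\chi)$ would be algebraic in $r$ too, which by (11) is impossible when $J/L$ is irrational. Such orbits are dense among the bound ones when $\theta\ne0$. Hence, for $\alpha<0$ and $\theta\neq0$, *$H_K$ has no algebraic integral independent of $H_K$ and $\vec J$*. In particular, no finite expansion with algebraic coefficients, of the kind used in [3,10], can produce (10).

We now prove the "only if" part, in six steps. The Abel inversion in the second step is a known route to Bertrand's theorem [11]. The further ingredient is that, for $\theta\neq0$, it keeps the ratio of the apsidal distances bounded as $L\to0$, and this limit determines $T$.

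Rescaling $\vec x$ and time, we take $\theta^2=1$. Put

$$a=\ln r,\qquad b=\ln p,\qquad s=a+b,\qquad H=A(a)+B(b),\qquad D=A'(a)-B'(b).$$

Since $w^2=e^{2s}-L^2$, a motion of energy $E$ projects into the part $s\ge\ln L$ of the level curve $\Gamma_E=\{A+B=E\}$.

*(i) There is a stable circular orbit.* By Sard's theorem, our open set contains an orbit with $L>0$ such that $E$ is a regular value of $A+B$ and $(u,v,w)$ describes a regular closed curve. By (9), during one period of $(u,v,w)$ the state turns about $\vec J$ through

$$\Delta=J\oint\frac{da}{w}. \tag{12}$$

This angle is analytic in $(E,L)$ and lies in $2\pi\mathbb Q$ on an open set, so it is constant.

If $w$ never vanished, the projection would be a simple closed curve. Green's formula would give $|\Delta|=J\iint e^{2s}(e^{2s}-L^2)^{-3/2}da\,db$, which increases strictly with $L$. The projection is therefore an arc of $\Gamma_E$, covered twice, with both ends on $s=\ln L$.

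The critical points of $s$ on this arc satisfy $A'=B'=\lambda\ne0$, and they represent circular orbits. After a small change of $E$, we may assume that they depend analytically on $E$, and that critical values which coincide do so identically in $E$. Each critical value obeys $ds/dE=1/\lambda$, so critical points at the same level have the same $\lambda$.

Raise $\ln L$ to the lowest critical value; $\Delta$ stays constant by analyticity. Each critical point at that level, unless it is a non-degenerate maximum, makes a divergent contribution to (12) with the sign of $\lambda$. These contributions cannot cancel. The lowest critical point is thus a non-degenerate maximum, and so it is the only critical point on the arc. We call it the top. Replacing $H$ by $-H$ if necessary, we take $\lambda>0$ there.

*(ii) The width of the level curves.* Let $\mathcal J(s)=\sqrt{1+e^{2s}}$, and let $N(E)$ be its value at the top. Then $N'=\mathcal J'/\lambda>0$. Two legs $(a_i,b_i)(E,s)$ descend from the top, with $a_1>a_2$ and $D_1>0>D_2$. Their separation is $W=a_1-a_2=b_2-b_1$. Writing $\Delta=2\pi\kappa$ turns (12) into Abel's equation

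$$\frac{\pi\kappa}{J}=-\int_J^{N}\frac{\partial W}{\partial\mathcal J}\,\frac{d\mathcal J}{\sqrt{\mathcal J^2-J^2}} .$$

Its unique solution vanishing at the top is

$$W=2\kappa\,\operatorname{arccosh}\frac{N(E)}{\mathcal J(s)},\qquad\kappa>0. \tag{13}$$

Since $\partial_Ea_i=1/D_i$ and $\partial_sa_i=-B'(b_i)/D_i$, differentiation gives

$$\frac1{D_1}+\frac1{|D_2|}=\frac{2\kappa N'}{\sqrt{N^2-\mathcal J^2}},\qquad \frac{B'(b_1)}{D_1}+\frac{B'(b_2)}{|D_2|}=\frac{2\kappa N\mathcal J'}{\mathcal J\sqrt{N^2-\mathcal J^2}}. \tag{14}$$

At fixed $s$, the energy exceeds that of the circular orbit by $(A''+B'')W^2/8$, to leading order. Comparison with (13) shows that along the curve of circular orbits

$$\frac{A''}{A'}+\frac{B''}{B'}=\frac{1+e^{-2s}}{\kappa^2}. \tag{15}$$

*(iii) The legs reach $L=0$.* Fix $E$ and continue both legs towards decreasing $s$. Equations (13) and (14) persist by analyticity, and (14) gives $|D_i|\ge c_0>0$ away from the top. By the implicit function theorem, the continuation goes on until the legs leave every compact set. They leave together, because $W<2\kappa\operatorname{arccosh}N$. This bound uses $\theta\neq0$.

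Let $R=(a_-,a_+)\times(b_-,b_+)$ be the largest rectangle around the top on which $A'>0$ and $B'>0$. As leg 1 descends in $R$, $a$ increases, $b$ decreases and $A'\ge c_0$. If $b_-$ is finite, the leg therefore reaches the side $b=b_-$ at some $a<a_+$. Otherwise it stays in $R$ and $b_1\to-\infty$. The same holds for leg 2 with $a$ and $b$ exchanged.

Suppose that $a_-$ and $b_-$ are both finite. Then $\{A+B\le E\}\cap\overline R$ is compact, and its only point with $A'=B'=0$ is the corner $(a_-,b_-)$. Follow the curve $A'=B'$ from the top towards decreasing $s$. The energy decreases along it, and by (15) it remains regular inside $R$. It must therefore accumulate at the corner. There the left side of (15) tends to $+\infty$ while the right side is bounded, a contradiction.

Exchanging $r$ and $p$ if necessary, we may thus assume $b_-=-\infty$. We shall show that $H$ is then $H_K$ or $H_O$.

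We have $b_1\to-\infty$ and $b_2=b_1+W\to-\infty$. If $a_1\to\infty$, then $a_2\to\infty$ as well, and leg 2 eventually lies in $R$. But $\Gamma_E\cap R$ is a graph over $a$, so leg 2 would lie on leg 1, contradicting the signs of $D$.

Hence $a_1$ has a finite limit $a_1^0$. It follows that $s\to-\infty$, that $a_2$ has a finite limit $a_2^0<a_1^0$, and that $B(-\infty)$ is finite. We set $B(-\infty)=0$. Since $B'\to0$ along a sequence $b\to-\infty$, the bound on $D_i$ gives $A'(a_1^0)>0>A'(a_2^0)$.

It is now convenient to write

$$X=r^{-2},\qquad \ell=e^{2s},\qquad A=U(X),\qquad B=\tau(u),\qquad u=\ell X .$$

Let $f_i$ be the local inverse of $U$ near $X=\exp(-2a_i^0)$. Then $f_1<f_2$ and $f_1'<0<f_2'$. For $E$ near the chosen value $E_0$ and small $\ell>0$, the legs satisfy

$$X_i=f_i\big(E-\tau(\ell X_i)\big),\qquad \ln\frac{X_2}{X_1}=\Phi(E,\ell):=4\kappa\operatorname{arccosh}\frac{N(E)}{\sqrt{1+\ell}} . \tag{16}$$

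*(iv) The function $\tau$ is analytic at $u=0$.* Put $\rho_0=f_2(E_0)/f_1(E_0)>1$. Since $\Phi_E>0$, the equations

$$\Phi(E,\ell)=\ln\rho,\qquad \ell f_1(E-y)=u,\qquad f_2(E-\Psi)=\rho f_1(E-y)$$

define $E,\ell,\Psi$ as analytic functions of $(\rho,u,y)$ near $(\rho_0,0,0)$. At that point $\Psi=0$ and $\Psi_y=\rho_0f_1'/f_2'<0$. By (16),

$$\tau(\rho u)=\Psi\big(\rho,u,\tau(u)\big) \tag{17}$$

for small $u>0$ and $\rho$ near $\rho_0$. Applying $\rho\partial_\rho-u\partial_u$ gives $u\tau'=G(u,\tau)$, where $G=(\rho\Psi_\rho-u\Psi_u)/\Psi_y$, taken at $\rho_0$, is analytic at the origin.

At $\rho=\rho_0$, equation (17) also has a solution $\hat\tau$ that is analytic at $0$ and vanishes there. To construct it, solve

$$h(z)=\Psi\big(\rho_0,\eta z/\rho_0,h(z/\rho_0)\big)$$

in the Banach space of bounded holomorphic functions on the unit disc that are real on the real axis and vanish at $0$. At $\eta=0$, $h=0$, the linearization is the identity plus a compact operator. It multiplies $z^k$ by $1-\Psi_y\rho_0^{-k}>0$, so it is invertible. The implicit function theorem gives $h$ for small $\eta>0$, and we set $\hat\tau(u)=h(u/\eta)$.

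Let $\delta=\tau-\hat\tau$. By (17), $\delta(\rho_0u)$ is a negative multiple of $\delta(u)$, so $\delta$ has zeros accumulating at $0$. At each zero, $u\delta'$ equals the analytic function $G(u,\hat\tau)-u\hat\tau'$. If this function were not identically zero, all small zeros of $\delta$ would be simple with slopes of one sign, which is impossible. So $\hat\tau$ solves the same differential equation as $\tau$ and agrees with it at a point $u>0$. Hence

$$\tau=\hat\tau=d_1u+d_2u^2+\cdots .$$

We can now expand (16) in $\ell$. Lagrange's inversion formula reads

$$\ln X_i=\ln f_i+\sum_{q\ge1}\frac{(-1)^q}{q!}\,\partial_E^{\,q-1}\Big[\tau(\ell f_i)^q\,\frac{f_i'}{f_i}\Big].$$

Let $Y_k=f_2^k-f_1^k$, and let $[u^k]$ denote a Taylor coefficient. Then

$$\frac1k\sum_{q=1}^k\frac{(-1)^q}{q!}\,\big([u^k]\tau^q\big)\,Y_k^{(q)}=[\ell^k]\Phi,\qquad k\ge1. \tag{18}$$

For $k=1$ this says $d_1Y_1'=2\kappa N/\sqrt{N^2-1}$. Thus $d_1>0$, and we rescale $H$ so that $d_1=1$. With $N=\cosh\sigma$,

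$$f_2'+|f_1'|=2\kappa\coth\sigma,\qquad f_2/f_1=e^{4\kappa\sigma}. \tag{19}$$

Continue the inverses $f_i$ to the largest interval $(E_-,E_+)$ on which they are analytic and $0<f_1<f_2$. Define $N$ there by the second equation in (19); then $N'>0$. Equations (18), (19), and (16) for small $\ell$, persist.

By (19), the $f_i'$ are bounded while $\sigma$ stays away from zero, so $U'$ cannot vanish at distinct positive limits of $f_1,f_2$. Also $Y_1'\ge2\kappa$. Hence $E_-$ is finite, and $f_1,f_2$ meet there at a minimum of $U$. At the upper end there are two possibilities. Either $E_+=\infty$, or $E_+$ is finite, $f_1\to0$, and $f_2\to X_*<\infty$ with $U'(X_*)>0$.

*(v) If $E_+=\infty$, then $H=H_O$.* As $E\to\infty$, (19) gives $N\to\infty$ and $Y_k\sim(2\kappa E)^k$. The right side of (18) tends to $2\kappa(-1)^k/k$. Suppose that $d_k$ is the first non-zero coefficient with $k\ge2$. Then (18) reduces to

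$$\frac{(-1)^k}{k!}\,Y_k^{(k)}-d_kY_k'=O(1).$$

After $k$ integrations, the $d_k$ term has exact order $E^{2k-1}$ and the other terms are $O(E^k)$. This is impossible, so $\tau=u$.

The case $k=2$ now gives $Y_2''\to4\kappa$. Since $Y_2\sim4\kappa^2E^2$, we find $\kappa=\tfrac12$. With $B=e^{2b}$ and $A'=B'$, equation (15) becomes $A''=2A'+8e^{-2a}$. Hence $A=e^{-2a}+Ce^{2a}+\text{const}$, and $C>0$ because $A'>0$ at the top. This is $2H_O$ up to a constant.

*(vi) If $E_+<\infty$, then $H=H_K$.* Dilations $(\vec x,\vec p)\to(\mu\vec x,\vec p/\mu)$ preserve (1) and, up to rescaling $H$, each of the four families. We may therefore arrange $E_+=0$ and $X_*=1$, keeping $d_1=1$. Then $U(0+)=U(1)=0$, and $N\to\infty$ as $E\uparrow0$.

We first extend (16) to large $\ell$. Put $E_c=E_-+\sup_{b<b_+}B$. For $E_-<E<\min(0,E_c)$, the part of $\Gamma_E$ with $f_1<X<f_2$ and $b<b_+$ is a graph over $a$, with $s\to-\infty$ at both ends. Follow it inwards from these ends. By (14), $D_1$ and $D_2$ cannot vanish while $\mathcal J<N$. The graph thus consists of two legs that obey (13) and meet at $\mathcal J=N$.

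Suppose $E_c<0$, and let $E\uparrow E_c$. The point of the graph above the minimum of $A$ has $D=-B'<0$, so it lies on leg 2, and its ordinate tends to $b_+$. Since $\mathcal J<N(E_c)$, $b_+$ is finite and $B'(b_+)=0$. Hence $D_2\to0$. The first equation in (14) gives $\mathcal J\to N$, so $W\to0$ and both $B'(b_i)$ tend to zero. But by (14) a weighted mean of the $B'(b_i)$ equals $N\mathcal J'/(N'\mathcal J)$, which has a positive limit. Therefore $E_c\ge0$.

For each fixed $\ell>0$, both legs consequently exist for all small $\varepsilon=-E>0$. They satisfy $\ln(X_2/X_1)=\Phi$, $f_1<X_1<X_2<f_2$ and $b_i<b_+$. Also $X_1=X_2e^{-\Phi}\to0$ as $\varepsilon\to0$.

By (19), $f_1'$ has a limit $-c\le0$. If $c>0$, then $U(X)\sim-X/c$ near $0$. For $\ell>1/c$, the energy $U(X_1)+\tau(\ell X_1)$ would then be positive. So $c=0$. The mean value theorem applied to $X_1=f_1(E-\tau(\ell X_1))$ now gives $X_1/f_1\to1$.

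Expanding $\Phi(E,\ell)-\Phi(E,0)$ for large $N$ yields

$$\ln\frac{X_2}{f_2}+2\kappa\ln(1+\ell)=\ln\frac{X_1}{f_1}-\frac{\kappa\ell}{N^2}+O(N^{-4}). \tag{20}$$

Thus $X_2\to\xi(\ell):=(1+\ell)^{-2\kappa}$, and

$$U(\xi)+\tau(\ell\xi)=0\qquad\text{for all }\ell\ge0. \tag{21}$$

As $\ell\to\infty$ we have $U(\xi)\to0$. Since $\tau$ is increasing on the range concerned, $\ell\xi\to0$, which requires $\kappa>\tfrac12$.

Put $m=1/(2\kappa-1)>0$. Then (21) says $U(X)=-\tau\big(X^{1/(m+1)}-X\big)$ on $(0,1]$. Together with (19), this gives

$$f_1\sim\varepsilon^{m+1},\qquad -f_1'\sim(m+1)f_1^{\,m/(m+1)},\qquad N^{-2}\sim4\varepsilon^m .$$

The same mean value estimate then gives $\ln(X_1/f_1)\sim(m+1)\ell\varepsilon^m$. The right side of (20) is therefore

$$(m+1)\Big(1-\frac2m\Big)\ell\,\varepsilon^m+o(\varepsilon^m). \tag{22}$$

For the left side, differentiate (21) in $\ell$:

$$\xi U'(\xi)+\ell\xi\,\tau'(\ell\xi)=\frac{(1+\ell)^{1-2\kappa}}{2\kappa}\,\tau'(\ell\xi).$$

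This is non-zero for $\ell=0$ and for large $\ell$. For these values $X_2$ is analytic at $E=0$, with

$$g(\ell):=\partial_E\ln X_2\big|_{E=0}=\frac{2\kappa(1+\ell)^{2\kappa-1}}{\tau'(\ell\xi)}. \tag{23}$$

The left side of (20) is $-[g(\ell)-g(0)]\varepsilon+O(\varepsilon^2)$. Since $g(\ell)\to\infty$, it has exact order $\varepsilon$ for large $\ell$. But (22) is $o(\varepsilon)$ if $m>1$, and has exact order $\varepsilon^m$ if $m<1$. Hence $m=\kappa=1$, and comparing coefficients gives $g(\ell)=2+2\ell$.

By (23), $\tau'=1$ on an interval, so $\tau=u$. Equation (21) then gives $U=X-\sqrt X$, that is, $H=p^2+r^{-2}-r^{-1}$. This is $2H_K$ with $\alpha<0$. In both (v) and (vi), analyticity extends the formulae to all $r,p>0$. Undoing the exchange of $r$ and $p$ gives the starred families, and the theorem is proved. ∎

We turn to quantum mechanics, with $\hbar=1$ and $2\theta\in\mathbb Z$. Wave functions are sections of the monopole bundle over momentum space, $\vec x$ is $i$ times the covariant derivative, and $r^2$ is minus the covariant Laplacian. Expand in monopole harmonics [12], with $j=|\theta|,|\theta|+1,\dots$, and remove a factor $1/p$. In each sector $r^2$ acts on $L^2(0,\infty)$ as

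$$S_\nu=-\frac{d^2}{dp^2}+\frac{\nu^2-\frac14}{p^2},\qquad \nu^2=\big(j+\tfrac12\big)^2-\theta^2 .$$

We take the Friedrichs extension and define the Hamiltonians as sums of quadratic forms. The Hankel transform with kernel $\sqrt{rp}\,J_\nu(rp)$, where $J_\nu$ is the Bessel function, is a unitary involution that turns $S_\nu$ into multiplication by $r^2$ [13]. Being an involution, it also turns $p^2$ into $S_\nu$ in the variable $r$, which is the radial part of $\vec P^{\,2}$ for a Dirac monopole. The direct sum of these transforms is the quantum version of (8). It sends $H_K$ to

$$-\frac12\frac{d^2}{dr^2}+\frac{j(j+1)}{2r^2}+\frac\alpha r .$$

Thus *$H_K$ is unitarily equivalent to the MICZ Hamiltonian*, and inherits its o(4) symmetry and its o(4,2) dynamical algebra [4,14]. For $\alpha<0$ the bound-state energies are

$$E_n=-\frac{\alpha^2}{2n^2},\qquad n=|\theta|+1,\ |\theta|+2,\dots,$$

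with multiplicity $\sum_{j=|\theta|}^{n-1}(2j+1)=n^2-\theta^2$. In the same way $H_O$ has the levels $\omega(2n_r+j+\frac32)$, $n_r=0,1,\dots$. It is equivalent to the oscillator in a Dirac monopole field, whose hidden symmetry is studied in [15]. The starred systems have the same spectra as their partners.

In conclusion, Kepler-type symmetry on the phase space (1) is compatible with an ordinary mass term and a potential that depends on $r$ alone, and the model of [3] is one of exactly four analytic families $T(p)+V(r)$ with closed orbits. The inverse-square term is indispensable: the unmodified Coulomb and Hooke potentials are not on the list. For the Weyl dispersion $T=p$ and the relativistic dispersion $T=\sqrt{p^2+M^2}$, no analytic central potential gives an open set of closed orbits.

The theorem also applies to polarized rays. Their Hamiltonian is the frequency $p/n_{\rm opt}(r)$, whose logarithm has the form $T+V$. No positive refractive index analytic on $(0,\infty)$ can therefore close an open set of rays over a band of frequencies. This is consistent with [5], where the profile is adapted to one wavelength.

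The hypothesis $\theta\ne0$ cannot be dropped, since at $\theta=0$ Maxwell's fish eye, $H=\ln p+\ln(1+r^2)$, is a further solution. We have not classified the commutative case, nor functions $T,V$ that are only smooth or are defined on part of the half-line.
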